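\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\parallel}

\title{Exact cosmologies with moving bimetric fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the effective fluid of ghost-free bigravity can move through a homogeneous universe. The equations of both metrics are imposed, with no ansatz relating the metrics and no expansion in velocities. In Bianchi type I the fluid moves if and only if the matter coupled to the second metric has net momentum. Every other Bianchi type admits moving solutions with no such matter. These solutions exist for all future times, as a consequence of a nonlinear stability theorem for de Sitter space that we prove for all Bianchi types with tilted fluids. In the theories symmetric under exchange of the metrics we construct exact solutions that run from a big bang to de Sitter space, while the relative boost of the metrics falls from the speed of light to zero. Solutions with an arbitrarily large initial boost persist on open sets of theories and initial data. For a light graviton the exact stress makes the CMB quadrupole linear in the radiation velocity. With perfect-fluid matter, we estimate that it limits this velocity in the symmetric solutions about thirty times more tightly than the dipole does.
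\end{abstract}

\section{Introduction}

The standard cosmological model assigns the same large-scale rest frame to radiation, matter and dark energy. The excess dipole in the counts of distant quasars \cite{Secrest} has renewed interest in testing this assumption. In General Relativity (GR) it can be relaxed by adding a dark component whose momentum cancels that of the other fluids \cite{Maroto,BM,CMV}, or by passing to tilted Bianchi models \cite{KE,KMS}. The first option calls for a theory of the moving component. One candidate is a Horndeski scalar \cite{Horndeski}.

Another candidate is ghost-free bigravity \cite{HR}, in which two dynamical metrics interact through the potential of de Rham, Gabadadze and Tolley \cite{dRGT}. The interaction acts on each metric as an effective fluid. Garc\'{\i}a-Garc\'{\i}a, Maroto and Mart\'{\i}n-Moruno \cite{GMM} showed that this bimetric fluid can move with respect to the cosmic microwave background (CMB), and they used the CMB dipole to obtain the limit $|v_R|<1.23\times10^{-3}$ on the induced velocity of radiation. Their analysis has three restrictions. The metrics are related by the Gordon or the Kerr--Schild ansatz of reference \cite{BMV}. The velocity is either null or treated to first order. Finally, the equations of the second metric are not solved: the hidden matter coupled to it is assumed to be whatever the ansatz requires. The last point matters, since the full equations can exclude most metrics of a given ansatz, as was recently found for Kerr--Schild metrics on a flat background \cite{FR}.

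Other work on anisotropic bimetric cosmology leaves the question of motion open. Sakakihara, Soda and Takahashi \cite{SST} studied linear anisotropic perturbations of de Sitter space. Maeda and Volkov \cite{MV} found exact Bianchi I solutions and explored Bianchi class A numerically, with simultaneously diagonal metrics and hence no energy flux. In the non-diagonal cosmologies of reference \cite{Volkov} the interaction reduces to a cosmological constant. A flux does occur in the axisymmetric Bianchi V solutions of reference \cite{MMV}, obtained perturbatively and numerically with a fixed flat reference metric.

Here we remove the three restrictions. We find exactly which Bianchi types allow the bimetric fluid to move without hidden matter, and we prove that the moving solutions we construct last forever and approach de Sitter space. The stability theorem behind this is a small-data bimetric analogue of Wald's theorem \cite{Wald}. We also construct exact solutions that pass through every value of the relative boost. To our knowledge these results are new. They rest on the known $3+1$ structure of the theory \cite{HR,HL,Kocic,KLT}, which we rederive in the short form that the homogeneous problem allows.

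Section \ref{S:theory} fixes the setting, and section \ref{S:fluid} describes the bimetric fluid without an ansatz. Section \ref{S:Bianchi} reduces the field equations to a dynamical system. Its late-time behaviour is established in section \ref{S:dS}, and the conditions for motion in section \ref{S:motion}. Section \ref{S:mirror} introduces the fluid of the symmetric theories, and section \ref{S:fast} gives the fast-moving solutions. Their persistence and their CMB quadrupole are treated in sections \ref{S:persist} and \ref{S:CMB}. We conclude in section \ref{S:end}.

\section{Bigravity and homogeneous spacetimes}\label{S:theory}

We use signature $(-,+,+,+)$, set $8\pi G=1$ and absorb the mass scale in the constants $\beta_n$. The action is
\begin{equation}
I=\int d^4x\left[\frac12\sqrt{-g}\,R+\frac\kappa2\sqrt{-f}\,\bar R-\sqrt{-g}\,L\right]+I_m[g]+\bar I_m[f],
\qquad L=\sum_{n=0}^4\beta_ne_n(\gamma),
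\end{equation}
where $\kappa>0$, the $e_n$ are the elementary symmetric polynomials, and $\gamma$ is the principal square root of $g^{-1}f$. Bars refer to $f$. We call the matter coupled to $g$ visible and that coupled to $f$ hidden. The field equations are
\begin{equation}\label{field}
G=T+T_m,\qquad \kappa\bar G=\bar T+\bar T_m .
\end{equation}
Define matrices $Y_n$ through the adjugate, $\adj(\one+\lambda\gamma)=\sum_n\lambda^nY_n(\gamma)$. With mixed indices, the effective tensors are then given by
\begin{equation}\label{T}
T=-\sum_n\beta_nY_n(\gamma),\qquad \sqrt{-f}\,\bar T=-\sqrt{-g}\,(T+L\one).
\end{equation}
Diffeomorphism invariance of the interaction implies, for any pair of metrics,
\begin{equation}\label{diff}
\sqrt{-g}\,\nabla_\mu T^\mu{}_\nu+\sqrt{-f}\,\bar\nabla_\mu\bar T^\mu{}_\nu=0 .
\end{equation}
These standard relations are collected in reference \cite{Kocic}. A solution of (\ref{field}) also solves the massive gravity theory that has $f$ as its reference metric.

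We assume that both metrics are invariant under a three-dimensional Lie group acting simply transitively on slices that are spacelike for both. Let $t$ be proper time along the $g$-normals. Let $E_a$ be an invariant, $g$-orthonormal spatial frame, parallel along these normals, with dual coframe $\vartheta^a$. Then
\begin{equation}\label{metrics}
ds_g^2=-dt^2+\delta_{ab}\vartheta^a\vartheta^b,\qquad
ds_f^2=-c^2dt^2+k_{ab}(\vartheta^a+s^adt)(\vartheta^b+s^bdt),
\end{equation}
where $c>0$, $s$ and $k>0$ depend on $t$. We write $\cV=\sqrt{\det k}$ and $[E_a,E_b]=C^d{}_{ab}E_d$. Bianchi type I is the case $C=0$. Barred spatial tensors are expressed in the $f$-orthonormal frame $k^{-1/2}E$.

Each sector contains finitely many non-interacting perfect fluids, possibly none, with constant equation of state parameters $0\le\omega_\alpha<1$ and velocities $|v_\alpha|<1$. If $\ve_\alpha$ is the energy density seen by the normal observer, the momentum density and the stress are
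\begin{equation}\label{matter}
j_\alpha=\ve_\alpha\frac{(1+\omega_\alpha)v_\alpha}{1+\omega_\alpha v_\alpha^2},\qquad
J_\alpha=\ve_\alpha\frac{(1+\omega_\alpha)v_\alpha v_\alpha^T+\omega_\alpha(1-v_\alpha^2)\one}{1+\omega_\alpha v_\alpha^2}.
\end{equation}
The sums over the visible fluids are denoted by $\ve$, $j_m$ and $J_m$. They satisfy $J_m\ge0$ and $\tr J_m\le3\ve$.

\section{General bimetric fluid}\label{S:fluid}

Let $\rho$, $j$ and $J$ be the energy density, momentum density and stress of $T$ seen by the $g$-normal observer. We say that the bimetric fluid \emph{moves} when $j\neq0$. In type I this is motion with respect to the cosmic center of mass, as in reference \cite{GMM}. We compute these quantities with a version of the parametrization of references \cite{HR,Kocic}.

Since $g\gamma$ is symmetric, in the coframe $(dt,\vartheta^a)$ we have
\begin{equation}\label{gamma}
\gamma=\begin{pmatrix}x&u^T\\-u&S\end{pmatrix},\qquad S=S^T .
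\end{equation}
The matrix $S$ is positive definite. To see this, use $g\gamma=\frac2\pi\int_0^\infty(g^{-1}+\lambda^2f^{-1})^{-1}d\lambda$. The tensor $g^{-1}+\lambda^2f^{-1}$ is never degenerate, because $g^{-1}f$ has no negative eigenvalue. It is therefore Lorentzian with $dt$ timelike, so its inverse is positive on the slices.

Comparing $f=g\gamma^2$ with (\ref{metrics}) gives $k=S^2-uu^T$, $ks=-(x+S)u$ and $\det\gamma=c\cV$. Solving these relations,
\begin{equation}\label{param}
\begin{gathered}
S=(k+uu^T)^{1/2},\qquad w=S^{-1}u,\qquad \Gamma=(1-w^2)^{-1/2},\\
x=c/\Gamma-u\cdot w,\qquad s=-w-c\,\Gamma S^{-1}w .
\end{gathered}
\end{equation}
Here $|w|<1$ because $k>0$. The vector $w$ is the velocity of the relative boost between the metrics.

Conversely, any $k>0$, $u\in\mathbb R^3$ and $c>0$ define a principal root. For real $\lambda$, the imaginary part of $\det(\gamma-i\lambda)/\det(S-i\lambda)$ is $-\lambda[1-u^T(S^2+\lambda^2)^{-1}u]$. It vanishes only at $\lambda=0$, where the ratio equals $c/\Gamma$. Thus no eigenvalue crosses the imaginary axis as $u$ is increased from zero. The general configuration has ten free functions, compared with five in the Gordon ansatz and four in the Kerr--Schild one.

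The cofactors of $\one+\lambda\gamma$ now give
\begin{equation}\label{rhoj}
\rho=\sum_n\beta_ne_n(S),\qquad j=Q(S)\,u,\qquad Q(S)=\sum_{n=1}^3\beta_nY_{n-1}(S).
\end{equation}
Since $c$ appears in only one entry of $\gamma$, the stress has the form $J=J^{(0)}+cJ^{(1)}$. Expanding the determinant and using $Y_n(S)=e_n(S)\one-SY_{n-1}(S)$, we also find
\begin{equation}\label{L}
L=\rho-w\cdot j+\frac c\Gamma\sum_{n=1}^4\beta_ne_{n-1}(S).
\end{equation}
Projecting the second equation of (\ref{T}) with the $f$-normal $(\partial_t-s)/c$ then yields
\begin{equation}\label{barred}
\begin{gathered}
\cV\bar\rho=\frac{L-\rho-j\cdot s}{c}=\frac1\Gamma\sum_{n=1}^4\beta_ne_{n-1}(S)+\Gamma\,j\cdot S^{-1}w,\\
\cV k^{1/2}\bar\jmath=-j,\qquad c\,\cV\,k^{-1/2}\bar Jk^{1/2}=-(L\one+J+sj^T).
\end{gathered}
\end{equation}
At fixed $k$ and $u$, therefore, $\rho$, $\bar\rho$, $j$ and $\bar\jmath$ are independent of $c$, while $s$, $J$ and $c\bar J$ are affine in $c$.

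\subsection{Axisymmetric fluid and its rest frame}\label{S:axi}

Let $k=\mathrm{diag}(\Omega_\pa^2,\Omega_\perp^2,\Omega_\perp^2)$ with $u$ along the first axis, and define
\begin{equation}
A_n=\beta_n+\beta_{n+1}\Omega_\perp,\qquad W=A_0+\Omega_\perp A_1,\qquad Q_\pa=A_1+\Omega_\perp A_2 .
\end{equation}
The $2\times2$ block $\gamma_2$ of $\gamma$ in the plane of the motion has trace $(c+\Omega_\pa)/\Gamma$ and determinant $c\,\Omega_\pa$. Hence
\begin{equation}\label{axi}
\begin{aligned}
\rho&=W+Q_\pa\Omega_\pa\Gamma, & p_\pa&=-W-Q_\pa c/\Gamma+jw,\\
j&=Q_\pa\Omega_\pa\Gamma w,\qquad & p_\perp&=-A_0-A_1(c+\Omega_\pa)/\Gamma-A_2\,c\,\Omega_\pa .
\end{aligned}
\end{equation}
For $Q_\pa>0$ the energy density is $\rho=W+(Q_\pa^2\Omega_\pa^2+j^2)^{1/2}$.

In this plane $T$ equals $Q_\pa\gamma_2$ plus a multiple of the identity. The discriminant of $\gamma_2$ is $(c-\Omega_\pa)^2-(c+\Omega_\pa)^2w^2$. A moving fluid therefore has a rest frame if and only if
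\begin{equation}\label{type}
|w|<\frac{|c-\Omega_\pa|}{c+\Omega_\pa}.
\end{equation}
The Gordon fluids lie inside this region, and the Kerr--Schild fluids on its boundary. Outside it, $T$ has complex eigenvalues (type IV in the classification of reference \cite{HE}), and neither ansatz applies.

\section{Moving bimetric fluid: Bianchi solutions}\label{S:Bianchi}

Let $K=\frac13\theta\one+\sigma$ be the expansion tensor of the $g$-normals, with $\sigma$ traceless, so that $\dot E_a=-K_{ab}E_b$. Let $\bar K=\frac13\bar\theta\one+\bar\sigma$ be that of the $f$-normals. The spatial divergence of an invariant symmetric tensor is algebraic: for an invariant vector $Y$,
\begin{equation}\label{div}
(\dv\sigma)\cdot Y=\tr(\sigma\ad_Y)-\tr\ad_{\sigma Y},\qquad \ad_Y=[Y,\,\cdot\,].
\end{equation}
This follows from $(\dv\sigma)\cdot Y=\dv(\sigma Y)-\sigma^{ab}\nabla_aY_b$, because the symmetric part of $\nabla Y$ is minus that of $\ad_Y$.

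By (\ref{barred}), the momentum constraint of $f$ reads
\begin{equation}\label{fmom}
Q(S)\,u=\cV k^{1/2}\left(\kappa\,\overline{\dv}\,\bar\sigma+\bar\jmath_m\right).
\end{equation}
Wherever $\partial j/\partial u$ at fixed $k$ is invertible, we use this equation to express $u$ locally in terms of the \emph{data}
\begin{equation}\label{data}
(C,\,K,\,k,\,\bar K,\,\ve_\alpha,\,v_\alpha,\,\bar\ve_\alpha,\,\bar v_\alpha).
\end{equation}
The other constraints are the vanishing of
\begin{equation}\label{constraints}
\begin{gathered}
\cP=\dv\sigma+j+j_m,\\
\cC=e_2(K)+\tfrac12{}^{(3)}\!R-\rho-\ve,\qquad
\bar\cC=\kappa\left[e_2(\bar K)+\tfrac12{}^{(3)}\!\bar R\right]-\bar\rho-\bar\ve .
\end{gathered}
\end{equation}
The spatial Einstein equations and the conservation laws of the visible fluids are
\begin{gather}
\dot K+\theta K-\left(\dot\theta+\tfrac12\theta^2+\tfrac12\tr K^2\right)\one+{}^{(3)}G=J+J_m,\label{evol}\\
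\dot\ve_\alpha=-\theta\ve_\alpha-\tr(KJ_\alpha)-\dv j_\alpha,\qquad
\frac{dj_\alpha}{dt}=-(\theta+K)j_\alpha-\dv J_\alpha .\label{cons}
\end{gather}
The $f$-sector obeys the same equations along its own normal $(\partial_t-s)/c$, with a factor $\kappa$ on the left of (\ref{evol}).

Equations (\ref{cons}), written for $(\ve_\alpha,v_\alpha)$, extend smoothly to $\ve_\alpha=0$ and to $|v_\alpha|=1$. Indeed, they are homogeneous in $\ve_\alpha$, and $v_\alpha\mapsto j_\alpha/\ve_\alpha$ is a diffeomorphism of the closed unit ball for $\omega_\alpha<1$. On the boundary $J_\alpha=\ve_\alpha v_\alpha v_\alpha^T$, and (\ref{cons}) gives $d(\ve_\alpha^2-j_\alpha^2)/dt=0$. The boundary is thus invariant, and it cannot be reached in finite time while the other variables stay in a compact set.

By the last observation below (\ref{barred}), all these evolution equations are affine in $c$. The data therefore evolve along a vector field
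\begin{equation}\label{flow}
X_0+c\,X_1,
\end{equation}
where $X_0$ and $X_1$ are real analytic and independent of $c$.

It remains to find $c$. Take an integral curve of (\ref{flow}) through an arbitrary point, with arbitrary $c>0$. Along it, the only nonzero projections of the two field equations are those in (\ref{constraints}). The contracted Bianchi identities and (\ref{diff}) give
\begin{equation}
\dot\cP+(\theta+K)\cP=0,\qquad
\dot\cC+\theta\cC-\dv\cP+c\,\cV\left(\dot{\bar\cC}+c\,\bar\theta\bar\cC\right)=0 .
\end{equation}
We substitute (\ref{flow}) and compare powers of $c$. With $\Psi\equiv X_1\cC$, this gives $X_1\cP=0$ and
\begin{equation}\label{prop}
\dot\cC=-\theta\cC+\dv\cP+c\,\Psi,\qquad \dot{\bar\cC}=-c\,\bar\theta\bar\cC-\Psi/\cV .
\end{equation}
From (\ref{evol}) we have $X_1e_2(K)=-\tr(KJ^{(1)})$, so
\begin{equation}\label{Psi}
\Psi=-\tr(KJ^{(1)})-X_1\rho .
\end{equation}
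Every solution must have $\Psi=0$, and hence $\dot\Psi=0$. Where $X_1\Psi\ne0$, this fixes
\begin{equation}\label{lapse}
c=-X_0\Psi/X_1\Psi .
\end{equation}
These are the homogeneous forms of the secondary constraint and of the ratio of lapses \cite{HL,KLT}.

We call data \emph{regular} if $\partial j/\partial u$ is invertible, $X_1\Psi\neq0$, and (\ref{lapse}) is positive. With the choice (\ref{lapse}), the quantities $(\cP,\cC,\bar\cC,\Psi)$ obey a linear homogeneous system. Regular data on which they vanish thus generate a locally unique exact solution of (\ref{field}). From now on, ``the constraints'' means all four of these conditions.

\subsection{FLRW solutions}\label{S:FLRW}

Our first reference solutions are the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) ones \cite{vS,AM}. They have $C=0$, fluids at rest, $u=0$, $k=\Omega^2\one$, $K=H\one$ and $\bar K=\bar H\one$. Then $\partial j/\partial u=Q\one$ with $Q=\beta_1+2\beta_2\Omega+\beta_3\Omega^2$, and $\Psi=3Q(H-\Omega\bar H)$. When $\cC=\bar\cC=0$, the evolution equations are
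\begin{equation}
\begin{gathered}
\dot\Omega=\Omega(c\bar H-H),\qquad 2\dot H=-(\ve+p_m)-Q(\Omega-c),\\
2\kappa\dot{\bar H}=-c(\bar\ve+\bar p_m)+Q(\Omega-c)/\Omega^3,
\end{gathered}
\end{equation}
where $p_m$ is the matter pressure. Let $M^2=\Omega Q\,[1+1/(\kappa\Omega^2)]$. For $H=\Omega\bar H$ we obtain
\begin{equation}\label{XPsi}
X_1\Psi=\frac{3Q}{2\Omega}\left[M^2-2H^2+\frac{\Omega^2}{\kappa}(\bar\ve+\bar p_m)\right],\qquad
X_0\Psi=-\frac{3Q}{2}\left[M^2-2H^2+\ve+p_m\right].
\end{equation}
A regular solution without matter has $c=\Omega$ and constant $\Omega$ and $H$. For $H>0$ it is de Sitter space with $f=\Omega^2g$, and $M$ is the graviton mass $m$. We call such a de Sitter point \emph{admissible} if
\begin{equation}
m^2>0,\qquad m^2\ne2H^2 .
\end{equation}
This includes the whole range $m^2>2H^2$ above the Higuchi bound \cite{Higuchi}.

As an example, let $\beta_1>0$ be the only nonzero coefficient and let the hidden sector be empty. The constraints give $3H^2=\beta_1/(\kappa\Omega)$ and $\ve=\beta_1/(\kappa\Omega)-3\beta_1\Omega$. Then $M^2-2H^2=\beta_1\Omega+\beta_1/(3\kappa\Omega)>0$. The expanding solution is regular at all times after the big bang, and it tends to the admissible point $\Omega=(3\kappa)^{-1/2}$.

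\subsection{De Sitter attractor}\label{S:dS}

We now show that an admissible point attracts all nearby homogeneous solutions. A constant rescaling of $f$, absorbed in $\kappa$ and $\beta_n$, sets $\Omega=1$ at that point. Then $m^2=q(1+1/\kappa)$ with $q=\beta_1+2\beta_2+\beta_3$. Write
\begin{equation}
k^{1/2}=(1+\phi)\one+\chi,\qquad K=(H+\delta)\one+\sigma,\qquad \bar K=(H+\bar\delta)\one+\bar\sigma,
\end{equation}
with $\chi$ traceless and $H$ the constant de Sitter rate. We group the variables as $y=(\chi,\sigma,\bar\sigma)$ and $z=(C,\ve_\alpha,\bar\ve_\alpha)$, and put
\begin{equation}
|z|=|C|+\ve+\bar\ve,\qquad r=|\phi|+|\delta|+|\bar\delta|+|y|+|z| .
\end{equation}
Convergence to the de Sitter point means $r\to0$, on the branch of (\ref{fmom}) through $u=0$. The fluid velocities need not be small. They range over closed unit balls, so all the estimates below are uniform in them.

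The set $z=0$ is invariant under $X_0$ and $X_1$. On it $u=0$, the velocities drop out of the other equations, and
\begin{equation}\label{z0}
J=-\sum_n\beta_nY_n(S)-c\,Q(S),\qquad \Psi=\tr\left[Q(S)(K-S\bar K)\right],\qquad S=k^{1/2}.
\end{equation}
By (\ref{XPsi}), $X_1\Psi=-X_0\Psi=\frac32q(m^2-2H^2)\neq0$ at $r=0$. All data with small $r$ are therefore regular, and $c=1+O(r)$.

Up to errors $O(|z|+r^2)$, the scalar constraints are
\begin{equation}\label{lin}
\cC=6H\delta-3q\phi,\qquad \bar\cC=6\kappa H\bar\delta+3q\phi,\qquad \Psi=3q(\delta-\bar\delta-H\phi).
\end{equation}
If the first two expressions vanish, the third equals $3q(m^2-2H^2)\phi/(2H)$. This linear map is thus invertible, and the constraints imply that $\phi$, $\delta$ and $\bar\delta$ are $O(|z|+r^2)$. Hence there are constants $r_0,b>0$ such that
\begin{equation}\label{slave}
r\le b\,(|y|+|z|)\qquad\text{whenever } r\le r_0 .
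\end{equation}

To linear order on $z=0$, equations (\ref{z0}) and (\ref{barred}) show that the traceless parts of $J$ and $\bar J$ are $q\chi$ and $-q\chi$. Therefore, again up to $O(|z|+r^2)$,
\begin{equation}\label{ylin}
\dot\chi=\bar\sigma-\sigma,\qquad \dot\sigma=-3H\sigma+q\chi,\qquad \dot{\bar\sigma}=-3H\bar\sigma-\frac q\kappa\chi .
\end{equation}
The eigenvalues of this system are $-3H$ and the roots of $\lambda^2+3H\lambda+m^2$. Let $-\mu<0$ be their largest real part. For $z$, the relation $\dot E_a=-K_{ab}E_b$ and equations (\ref{cons}) with $\tr J_\alpha\ge0$ give
\begin{equation}\label{zdecay}
\frac{d|C|}{dt}\le[-H+O(r)]\,|C|,\qquad \frac{d}{dt}(\ve+\bar\ve)\le[-3H+O(r)]\,(\ve+\bar\ve).
\end{equation}

Fix $0<\nu<\nu'<\min(H,\mu)$. There is a Euclidean norm in which the linear flow (\ref{ylin}) contracts at rate $\nu'$, so that $d\|y\|/dt\le-\nu'\|y\|+b'(|z|+r^2)$ for some constant $b'$. Set $F=\|y\|+b'|z|/(H-\nu')$. Equations (\ref{slave}) and (\ref{zdecay}) give
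\begin{equation}
\dot F\le-\nu'F+O(F^2)\le-\nu F
\end{equation}
for small $F$, where derivatives of norms are taken from the right. If $r$ is small enough initially, (\ref{slave}) prevents it from reaching $r_0$. The solution then remains regular for all future times, with $r=O(e^{-\nu t})$.

The invertibility of (\ref{lin}) also shows that the de Sitter point persists under small changes of $(\kappa,\beta_n)$, and the constants above can be chosen locally uniformly in these parameters. A solution that converges to the point enters the attracting neighbourhood in finite time. By continuous dependence on a compact time interval, so do its neighbours. We have proved the following.

\begin{result}\label{R1}
Let a homogeneous solution be regular for $t\ge t_1$ and converge to an admissible de Sitter point. Take any parameters $(\kappa,\beta_n)$ and any data satisfying the constraints that are sufficiently close to those of this solution at $t_1$. Then, whatever its Bianchi type, the resulting solution exists and is regular for all $t\ge t_1$, and it converges exponentially to the nearby de Sitter point. The same holds for all data satisfying the constraints with sufficiently small $r$, uniformly in the fluid velocities.
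\end{result}

\subsection{Conditions for motion}\label{S:motion}

In type I the divergences vanish, and the two momentum constraints become
\begin{equation}\label{balance}
j=-j_m=\cV k^{1/2}\bar\jmath_m .
\end{equation}
The first equality is the center of mass condition of reference \cite{GMM}. The second comes from the equations of $f$, and it shows that the fluid moves exactly when hidden matter carries net momentum. No regularity assumption is needed for this.

To construct moving solutions we must solve the constraints. Start from regular data that satisfy them, with $\theta\bar\theta\neq0$ and at least one visible fluid, $\ve_1>0$. Perturb the data and the parameters slightly in any way compatible with the Jacobi identity. Then correct the result by four operations: change $v_1$ at fixed $\ve_1$, add $\delta\,\one$ to $K$, add $\bar\delta\,\one$ to $\bar K$, and displace the data by $\tau$ times the vector $X_1$ evaluated at the starting point. At that point $X_1\cP=X_1\cC=X_1\bar\cC=0$, so
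\begin{equation}\label{jac}
\frac{\partial(\cP,\cC,\bar\cC,\Psi)}{\partial(v_1,\delta,\bar\delta,\tau)}=
\begin{pmatrix}\partial j_1/\partial v_1&0&0&0\\0&2\theta&0&0\\0&0&2\kappa\bar\theta&0\\ *&*&*&X_1\Psi\end{pmatrix}.
\end{equation}
This matrix is invertible. By the implicit function theorem there is a unique small correction that restores the constraints, and it depends analytically on the perturbation. Since $C$ can be scaled towards zero without changing the Lie algebra, every Bianchi type occurs among the perturbations of type I data.

We apply this to FLRW data with no hidden matter, perturbing only $C$ and $\bar\sigma$. At an FLRW point $X_1$ is tangent to the isotropic data. The corrected data therefore keep $k=\Omega^2\one$, $\sigma=0$ and the chosen $C$ and $\bar\sigma$. The momentum constraints become
\begin{equation}\label{shearj}
j=-j_m=\kappa\,\Omega^3\dv\bar\sigma .
\end{equation}
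It remains to check that the right side can be nonzero. Suppose that (\ref{div}) vanishes for every traceless symmetric tensor, and hence for every symmetric one. The choice $\sigma=YY^T$ gives $\tr\ad_Y=0$. Then $\tr(\sigma\ad_Y)=0$ for all $\sigma$, so $\ad_Y$ is antisymmetric and $C_{dab}\propto\epsilon_{dab}$. This leaves only type I and the round metric of type IX. In type IX we choose a metric that is not round. Thus (\ref{shearj}) can be made nonzero in every type other than I, with $C$ and $\bar\sigma$ arbitrarily small. Result \ref{R1} extends these solutions to all later times. By analyticity, $j$ can vanish only at isolated times.

If the FLRW solution contains a hidden fluid, we instead keep $C=0$ and give that fluid a small velocity $\lambda\bar v$. Then $j\ne0$ by (\ref{balance}). The reflection $E_a\to-E_a$ maps the solution with parameter $\lambda$ to the one with $-\lambda$. Hence $K$, $k$, $\bar K$ and $c$ are even in $\lambda$, while $u$ is odd. On compact time intervals, (\ref{gamma}) then gives
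\begin{equation}\label{Gordon}
f_{\mu\nu}=\Omega^2\left[g_{\mu\nu}+(1-\zeta^2)V_\mu V_\nu\right]+O(\lambda^2),\qquad
\zeta=\frac c\Omega,\qquad V^\mu=\Big(1,\frac{u}{\Omega-c}\Big),
\end{equation}
as long as $\zeta\neq1$. This is the slow-moving Gordon configuration of reference \cite{GMM}. We collect these conclusions.

\begin{result}\label{R2}
(a) In Bianchi type I, the bimetric fluid moves if and only if the hidden matter has net momentum.

(b) Take an expanding flat FLRW solution with visible matter and no hidden matter, regular for $t\ge t_1$ and converging to an admissible de Sitter point. Every Bianchi type other than I contains exact solutions without hidden matter whose data at $t_1$ are arbitrarily close to it and satisfy $\sigma=0$ and $j=-j_m\neq0$. They exist for all $t\ge t_1$ and converge to de Sitter space, and their bimetric fluid moves except possibly at isolated times.

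(c) If the FLRW solution also contains a hidden fluid, there are future-global moving solutions of type I arbitrarily close to it. To first order in the velocities they have the form (\ref{Gordon}) wherever $\zeta\ne1$.
\end{result}

In case (b) the shear of the second metric takes over the role of the hidden momentum. Type VII$_0$ admits a flat metric, so the initial slice of $g$ can even be exactly flat and shear-free. For the $\beta_1$ model of section \ref{S:FLRW}, $t_1$ can be any time after the big bang.

In case (c) the Gordon velocity diverges if $\zeta-1$ changes sign, that is, if the bimetric fluid crosses the phantom divide. The exact solution is axisymmetric and remains regular there. By (\ref{type}), the fluid passes through an interval in which it has no rest frame.

\section{Mirror bimetric fluid}\label{S:mirror}

The solutions of Result \ref{R2} have a small boost. To reach large boosts we turn to the theories invariant under $g\leftrightarrow f$, whose vacuum solutions were studied in reference \cite{HSS}. We assume
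\begin{equation}\label{sym}
\begin{gathered}
\kappa=1,\qquad \beta_3=\beta_1,\qquad \beta_4=\beta_0,\\
q=2(\beta_1+\beta_2)>0,\qquad \Lambda=\beta_0+4\beta_1+3\beta_2>0 .
\end{gathered}
\end{equation}
These theories have a de Sitter solution $f=g$, with $3H^2=\Lambda$ and $m^2=2q$.

Let the two spatial metrics coincide, $k=\one$, with $u$ arbitrary. Section \ref{S:axi} applies with the axis along $u$, and $A_1=A_2=q/2$, $Q_\pa=q$, $W=\Lambda-q$. We find
\begin{equation}\label{jw}
j=qu,\qquad q\Gamma=\sqrt{q^2+j^2},\qquad w=\frac{j}{\sqrt{q^2+j^2}},\qquad s=-(1+c)\,w,
\end{equation}
together with $\rho=W+q\Gamma$ and
\begin{equation}\label{pc}
p_\pa(c)=-W+q\Gamma-\frac{q(1+c)}{\Gamma},\qquad
p_\perp(c)=-W+\frac{q(1-c)}{2}-\frac{q(1+c)}{2\Gamma}.
\end{equation}
Under (\ref{sym}) we have $\sum_n\beta_ne_{n-1}(S)=q+\Gamma W$, so that $L=(1+c)(W+q/\Gamma)$. Substitution in (\ref{barred}) gives
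\begin{equation}\label{mirror}
\bar\rho=\rho,\qquad \bar\jmath=-j,\qquad \bar p_\pa=p_\pa(1/c),\qquad \bar p_\perp=p_\perp(1/c).
\end{equation}

For $c=1$ the two metrics thus feel the same fluid, moving in opposite directions. It consists of a cosmological constant and a moving part: $\rho=\Lambda+\rho_*$ and $J=-\Lambda\one+J_*$, where
\begin{equation}\label{star}
\rho_*=\sqrt{q^2+j^2}-q,\qquad J_*=\frac{q\rho_*\one+jj^T}{\sqrt{q^2+j^2}} .
\end{equation}
For $|j|\ll q$ both are quadratic in $j$. For $|j|\gg q$ they describe null dust of positive density $|j|$, up to bounded terms. We shall also use $\tr J_*=\rho_*(1+4/\Gamma)\le5\rho_*$.

\section{Fast-moving bimetric fluid: exact solutions}\label{S:fast}

Take any collection of visible fluids in a Bianchi I metric, with velocities in arbitrary directions and $j_m\neq0$. Consider the equations of GR with this matter, the constant $\Lambda$, and the source (\ref{star}) with $j=-j_m$. The momentum constraint holds identically. Let $H_\pa$ be the expansion rate along $j$. From (\ref{cons}) and (\ref{star}),
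\begin{equation}\label{jdot}
\frac{d|j|}{dt}=-(\theta+H_\pa)|j|,\qquad
\dot\rho_*=-(\theta+H_\pa)\Big(1+\frac1\Gamma\Big)\rho_*=-\theta\rho_*-\tr(KJ_*).
\end{equation}
The source is therefore conserved, and the energy constraint
\begin{equation}\label{D}
D\equiv\tfrac13\theta^2-\Lambda=\ve+\rho_*+\tfrac12\tr\sigma^2
\end{equation}
propagates. Any data satisfying (\ref{D}) with $\theta>0$ determine a solution $ds_g^2=-dt^2+h_{il}\,dx^idx^l$.

Now define
\begin{equation}\label{fexact}
ds_f^2=-dt^2+h_{il}\,(dx^i-2w^idt)(dx^l-2w^ldt),
\end{equation}
with $w$ given by (\ref{jw}). Fill the hidden sector with copies of the visible fluids, with $\bar\ve_\alpha=\ve_\alpha$ and $\bar v_\alpha=-v_\alpha$. In the coordinates $\bar x^i=-x^i+2\int w^idt$, the metric $f$ has the same form as $g$. By (\ref{mirror}), its sources have the same form as those of $g$. Both equations (\ref{field}) therefore hold.

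The whole history of these solutions can be controlled by Wald's method \cite{Wald}, although the source (\ref{star}) violates the dominant energy condition. The Raychaudhuri equation is
\begin{equation}
\dot\theta=-D-\tr\sigma^2-\tfrac12\left(\ve+\tr J_m+\rho_*+\tr J_*\right),
\qquad\text{so}\qquad -4D\le\dot\theta\le-D<0 .
\end{equation}
By (\ref{D}), all the data stay bounded while $\theta$ does. To the future $\theta$ decreases and remains above $\sqrt{3\Lambda}$. The solution thus exists for all later times, and $\dot D\le-2\sqrt{\Lambda/3}\,D$ shows that it converges exponentially to the de Sitter point.

To the past, $\dot\theta\le\Lambda-\theta^2/3$ forces $\theta$ to diverge at a finite time $t_*$. The bound $\dot\theta\ge-\frac43\theta^2$ gives $\theta\ge3/[4(t-t_*)]$, so $\int\theta\,dt$ diverges there and the volume tends to zero. Moreover, (\ref{D}) implies
\begin{equation}
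\left|H_\pa-\tfrac13\theta\right|\le\left(\tfrac23\tr\sigma^2\right)^{1/2}<\tfrac23\theta .
\end{equation}
Hence $\theta+H_\pa>\frac23\theta$, and by (\ref{jdot}) $|j|$ decreases strictly from infinity to zero.

\begin{result}\label{R3}
In every theory (\ref{sym}), all expanding Bianchi I data with $j=-j_m\ne0$ that satisfy (\ref{D}) generate an exact solution of bigravity, with second metric (\ref{fexact}) and mirror hidden matter. No smallness of the shear, densities or velocities is required. The solution starts at a big bang and converges to de Sitter space, and $|w|$ decreases strictly from $1$ to $0$.
\end{result}

These solutions have $c=\Omega_\pa$, so by (\ref{type}) their bimetric fluid never has a rest frame. They lie outside both ansatzes of reference \cite{GMM}. Each of them nevertheless joins an early phase of null dust to a late phase of dark energy with a small flux.

\subsection{Theories without exchange symmetry}\label{S:persist}

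Large boosts do not depend on the tuning (\ref{sym}) or on the mirror choice of initial data. To show this we prove that the axisymmetric solutions of Result \ref{R3} are regular at all times for a range of parameters. By (\ref{jw}) we have $\partial j/\partial u=q\one$, so only $X_1\Psi$ has to be checked.

The field $X_1$ is tangent to the axisymmetric type I data. On them $X_1\Omega_\pa=\Omega_\pa\bar H_\pa$ and $X_1\Omega_\perp=\Omega_\perp\bar H_\perp$, while $X_1\cP=0$ gives $X_1j=0$. Equations (\ref{Psi}) and (\ref{axi}) yield
\begin{equation}\label{Psiaxi}
\begin{split}
\Psi={}&\frac1\Gamma\left[Q_\pa(H_\pa-\Omega_\pa\bar H_\pa)+2A_1H_\perp-2A_2\Omega_\pa\Omega_\perp\bar H_\perp\right]\\
&+2A_2\Omega_\pa H_\perp-2A_1\Omega_\perp\bar H_\perp .
\end{split}
\end{equation}
Up to an overall factor, this is equation (2.7) of reference \cite{KLT} without the spatial gradients.

We now apply $X_1$ at a point of a mirror solution. The square bracket vanishes there, so $X_1\Gamma$ is not needed. We have $X_1A_1=\beta_2H_\perp$ and $X_1A_2=\beta_1H_\perp$. Equation (\ref{evol}) reads
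\begin{equation}
\begin{gathered}
2\dot H_\perp+3H_\perp^2=-p_\pa(c)-p_{m\pa},\\
\dot H_\pa+\dot H_\perp+H_\pa^2+H_\pa H_\perp+H_\perp^2=-p_\perp(c)-p_{m\perp}.
\end{gathered}
\end{equation}
By (\ref{mirror}), the equations of $f$ at that point follow from these by dividing the time derivatives by $c$ and replacing $p(c)$ with $p(1/c)$. Reading off the coefficients of $c$ with (\ref{pc}),
\begin{equation}
\begin{aligned}
2X_1(H_\perp-\bar H_\perp)&=3H_\perp^2+q\Gamma-W+p_{m\pa},\\
X_1(H_\pa+H_\perp-\bar H_\pa-\bar H_\perp)&=H_\pa^2+H_\pa H_\perp+H_\perp^2+2q-\Lambda+p_{m\perp}.
\end{aligned}
\end{equation}
The derivatives of the square bracket and of the second line of (\ref{Psiaxi}) are therefore, respectively,
\begin{equation}
\begin{gathered}
-2(\beta_1-\beta_2)H_\perp^2+q\,(2q-\Lambda+p_{m\perp}),\\
2(\beta_1-\beta_2)H_\perp^2+\frac q2\left(2H_\pa H_\perp+H_\perp^2+q\Gamma-W+p_{m\pa}\right).
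\end{gathered}
\end{equation}
With the constraint $2H_\pa H_\perp+H_\perp^2=W+q\Gamma+\ve$, we arrive at
\begin{equation}\label{positive}
X_1\Psi=2(\beta_1-\beta_2)\Big(1-\frac1\Gamma\Big)H_\perp^2
+\frac q\Gamma\left[q(\Gamma^2+2)-\Lambda+p_{m\perp}\right]+\frac q2\,(\ve+p_{m\pa}).
\end{equation}
This is positive for every boost if $\beta_1\ge\beta_2$ and $3q>\Lambda$. The second condition is the strict Higuchi bound $m^2>2H^2$ of the final de Sitter state, which is then admissible. Both conditions hold, for example, when $\beta_1=\beta_3>0$ are the only nonzero coefficients.

We can now choose $t_1$ as close to the big bang as we wish, solve the constraints near the data at $t_1$ with (\ref{jac}), and apply Result \ref{R1}.

\begin{result}\label{R4}
Fix $w_0<1$ and a theory (\ref{sym}) with $\beta_1\ge\beta_2$ and $3q>\Lambda$. This theory has a neighbourhood in the full parameter space $(\kappa,\beta_0,\dots,\beta_4)$ with the following property. For each theory in it and each Bianchi type, a nonempty open subset of the data satisfying the constraints, with fluids in both sectors, has $|w|>w_0$ and generates future-global solutions that converge to de Sitter space.
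\end{result}

\subsection{CMB quadrupole}\label{S:CMB}

We end with an observational estimate for the solutions of Result \ref{R3}. Unlike the preceding results, it is approximate. By (\ref{star}), the bimetric fluid has anisotropic stress
\begin{equation}\label{stress}
p_\pa-p_\perp=|j|\,|w| .
\end{equation}
For a light graviton $|j|\gg q$ before decoupling, so this stress is linear in the velocities of the visible fluids. We compute its effect with the method that reference \cite{BM} applied to moving and null dark energy in GR.

Consider an axisymmetric solution to first order in the shear, on a background of radiation and matter with scale factor $a$. As in the main examples of reference \cite{GMM}, take dark matter at rest and baryons moving in the direction of the radiation. Then $\eta=|j|/\rho_R$ is constant and $\eta\ge\frac43|v_R|$. The anisotropy $\cA=\ln(a_\pa/a_\perp)$ obeys
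\begin{equation}
\ddot\cA+3H\dot\cA=\eta\,|w|\,\rho_R ,
\end{equation}
where we have dropped the stresses of the other fluids, which are of second order and have the same sign. Put $Z=(1+a/a_{eq})^{1/2}$, so that $3H^2=Z^2\rho_R$. The solution for which $\dot\cA/H$ stays bounded at early times is
\begin{equation}
\frac{d\cA}{dZ}=\frac{12\,\eta}{(Z^2-1)^2}\int_1^Z|w|\,dZ' .
\end{equation}
Since $|w|$ decreases, after decoupling the integral is at least $|w_d|(Z_d-1)$, where $d$ labels decoupling. We integrate from $Z_d$ and neglect the small tail beyond matter domination. This gives
\begin{equation}
\cA_0-\cA_d\gtrsim\eta\,|w_d|\left[\frac{6Z_d}{Z_d+1}-3(Z_d-1)\ln\frac{Z_d+1}{Z_d-1}\right]\simeq0.69\,\eta\,|w_d|,
\end{equation}
for $a_{eq}^{-1}\simeq3400$ and $a_d^{-1}\simeq1090$ \cite{Planck}, that is, $Z_d\simeq2.03$.

The temperature pattern is $\delta T/T=-(\cA_0-\cA_d)(\cos^2\psi-\frac13)$, with $\psi$ the angle to the axis. Its root mean square is $\sqrt{4/45}\,(\cA_0-\cA_d)\gtrsim0.27\,|v_R|\,|w_d|$. We require this to be below $10^{-5}$. That is approximately the tightest of the limits adopted in reference \cite{BM}; the weakest is $2.3$ times larger. We obtain $|v_R|\,|w_d|\lesssim3.7\times10^{-5}$.

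Finally, $\rho_{R,d}\simeq3.9\times10^8H_0^2$ and $q=m^2/2$. If $|v_R|\ge4\times10^{-5}$ and $m\le100H_0$, equation (\ref{jw}) gives $|w_d|>0.97$, which violates this requirement. Hence
\begin{equation}\label{bound}
|v_R|\lesssim4\times10^{-5}\qquad\text{for}\qquad m\lesssim100\,H_0 .
\end{equation}
This is about thirty times below the dipole limit. Like the model of reference \cite{GMM}, the estimate treats all matter as perfect fluids. Free-streaming neutrinos can compensate a homogeneous anisotropic stress \cite{ADFV}, and including them could weaken (\ref{bound}) considerably.

\section{Conclusions}\label{S:end}

We have treated the motion of the bimetric fluid as an exact problem for two dynamical metrics. The equations of the second metric decide whether motion is possible. In Bianchi type I they require hidden matter with net momentum. When such matter is present, the slow-moving Gordon cosmologies on the regular backgrounds of Result \ref{R2} are the first-order terms of exact solutions. In every other Bianchi type the shear of the second metric can replace the hidden matter. The moving solutions we have constructed exist for all future times and approach de Sitter space.

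In the exchange-symmetric theories we have obtained the stress of the moving fluid in closed form, and we have followed the solutions from the big bang onwards with no smallness assumption. The fluid starts as null dust and ends as a cosmological constant. The positivity of (\ref{positive}) shows that solutions with large boosts survive when the symmetry is broken. For a light graviton and perfect-fluid matter, our estimate indicates that the quadrupole constrains the symmetric solutions more strongly than the dipole.

Our existence and stability results concern homogeneous solutions on the principal branch of the square root. They do not cover the non-principal branch also used in reference \cite{GMM}. Nor do they address inhomogeneous perturbations, for which bimetric cosmologies can have early-time instabilities \cite{LF}. We have also left open whether future-global solutions with a large boost exist when the hidden sector is empty.

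\end{document}
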